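\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rad}{\operatorname{rad}}

\title{Sharp degree tails and phase boundaries for\\ geometric preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a growing network on random sites in a convex subset of $\R^d$. Each new vertex
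selects a neighbour with probability proportional to degree times a function $F$ of distance.

Jordan and Wade showed that the graph imitates the on-line nearest-neighbour graph for certain very
singular $F$. We prove that, for monotone $F$, this happens if and only if $F$ is rapidly varying at
zero, which settles their conjecture. For $F(r)=r^{-s}$ with $s>d$ we determine the stretched exponent of the
degree sequence: the expected proportion of vertices of degree at least $k$ is
$\exp\{-\Theta(k^{1-d/s})\}$, and the largest degree is of order $(\log n)^{s/(s-d)}$. At the critical
point $s=d$, the graph can be coupled with the Barab\'asi--Albert tree so that only $o(n)$ edges differ.

For the on-line nearest-neighbour graph itself we prove two more conjectures of Jordan and Wade: the degree
sequence has an exact exponential decay rate, and this rate tends to $\log 2$ as $d\to\infty$. In one
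dimension the rate is $\log(1+\sqrt2)$.
\end{abstract}

\section{Introduction}

Two mechanisms recur in models of growing networks. Under \emph{preferential attachment} a new vertex
favours neighbours of high degree. This gives the Barab\'asi--Albert model, whose degrees follow a
power law \cite{brst,mori}. Under a \emph{geometric} rule a new vertex favours neighbours that are close to it. The extreme
example is the \emph{on-line nearest-neighbour graph}, whose degrees have exponential tails
\cite{bbbcr,jw,lm}.

Geometric preferential attachment combines the two, weighting each candidate by its degree times a
function $F$ of its distance. It was simulated by Manna and Sen \cite{ms} and by Xulvi-Brunet and
Sokolov \cite{xs}. Flaxman \emph{et al.}~\cite{ffv} and Jordan \cite{j10,j13} proved power laws for
versions in which the geometric effect is weak. Strongly singular $F$ were treated by Jordan and Wade
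\cite{jw}, whose results are, as far as we know, still the best available in that setting. They gave a sufficient
condition for nearest-neighbour behaviour, and a stretched exponential upper bound on the degree sequence for
$F(r)=r^{-s}$, $s>d$.

Here we replace the sufficient condition by a necessary and sufficient one. We improve the stretched
exponent and prove a matching lower bound. We also identify the behaviour at the transition point $s=d$, and we
sharpen the two-sided exponential bounds for the on-line nearest-neighbour graph to a limit theorem.
Section~\ref{sec:results} states these results and compares each with earlier work. Statement
numbers in \cite{jw} refer to the arXiv version of November 2013.

\section{Spatial graph models and main results}
\label{sec:results}

\subsection{Notation}

Let $S\subset\R^d$ be compact and convex, with positive volume and diameter $\ell$. The \emph{sites}
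$X_0,X_1,\ldots$ are independent with a density $f$ that vanishes off $S$. We always assume that
\[ 0<\lambda_0\le f(x)\le\lambda_1<\infty \qquad (x\in S). \]
We write $\|\cdot\|$ for the Euclidean norm, $B(x;r)$ for an open ball, $|\cdot|$ for Lebesgue measure,
$\omega_d:=|B(0;1)|$, and $\N:=\{1,2,\ldots\}$. The letters $c,C$ denote positive finite constants that may
change from line to line. They may depend on the model, but never on $n$, $k$ or a vertex.

\subsection{On-line nearest-neighbour graph}

For $n\in\N$ let $\eta(n)$ be the index of the site nearest to $X_n$ among $X_0,\ldots,X_{n-1}$. The
on-line nearest-neighbour graph (ONG) on $\{0,\ldots,n\}$ has edges $(i,\eta(i))$, $1\le i\le n$. Let
$N_n^{\rm ONG}(k)$ count its vertices of degree at least $k$.

The limiting degree law has the following description. Let $\cH$ be a unit-rate Poisson process on
$\R^d\times(0,\infty)$, the last coordinate being time. The Voronoi cell of the origin at time $t$ is
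\[ V_t:=\{x\in\R^d:\|x\|\le\|x-y\|\text{ for all }(y,u)\in\cH\text{ with }u\le t\}. \]
Call $(x,t)\in\cH$ a \emph{child} if $x\in V_{t-}$. With $U$ uniform on $(0,1)$ and independent of $\cH$, let
$\xi$ be one plus the number of children with times in $(U,1]$. By \cite[Theorem 2.1]{jw},
\begin{equation}\label{known}
 n^{-1}N_n^{\rm ONG}(k)\to\rho_k:=\Pr[\xi\ge k]\ \text{ a.s.},\qquad\text{and}\qquad
 c\re^{-Ck}\le\rho_k\le C\re^{-ck}.
\end{equation}
That theorem also places all limit points of $-k^{-1}\log\rho_k$ between
$\frac12\log(1+(4^d-1)^{-1})$ and $1$.

\begin{theorem}\label{thm:ong}
For every $d\in\N$ the limit $\mu(d):=\lim_{k\to\infty}(-k^{-1}\log\rho_k)$ exists. Moreover,
\[ \mu(1)=\log(1+\sqrt2),\qquad\text{and}\qquad\lim_{d\to\infty}\mu(d)=\log2. \]
\end{theorem}

The existence of $\mu(d)$ and its limit $\log 2$ were conjectured in \cite[Remark 2.2]{jw}. The value
$\mu(1)=0.881\ldots$ corrects the estimate $0.79$ obtained there by simulation. Exponential bounds with unequal
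constants are also due to Berger \emph{et al.}~\cite{bbbcr} and to Lichev and Mitsche \cite{lm}. Casse
\cite{casse} found the second moment of the degree for $d=1$ and as $d\to\infty$. Exact degree asymptotics are
known for a different one-dimensional graph, in which a vertex is joined to its nearest predecessor on each
side; see \cite{huang}. We prove Theorem~\ref{thm:ong} in Section~\ref{sec:ong}.

\subsection{Geometric preferential attachment graph}

Fix an \emph{attractiveness function} $F:(0,\infty)\to(0,\infty)$. The geometric preferential attachment
(GPA) graph $G_n$ has vertices $0,\ldots,n$ and edges $(t,v_t)$, $1\le t\le n$, where $v_1=0$. Write
$\deg_n(i)$ for the degree of $i$ in $G_n$, and $\cF_n:=\sigma(X_0,\ldots,X_n,G_n)$. The site $X_{n+1}$ is
independent of $\cF_n$, and for $0\le v\le n$,
\begin{equation}\label{rule}
 \Pr[v_{n+1}=v\mid\cF_n,\,X_{n+1}=x]=\frac{\deg_n(v)F(\|x-X_v\|)}{D_n(x)},
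\end{equation}
where $D_n(x):=\sum_{v=0}^n\deg_n(v)F(\|x-X_v\|)$. The choice $F\equiv1$ gives the Barab\'asi--Albert tree.
Set
\[ N_n(k):=\#\{i\le n:\deg_n(i)\ge k\},\quad\Delta_n:=\max_{i\le n}\deg_n(i),\quad
 R_n:=\#\{t\le n:v_t\ne\eta(t)\}. \]

\subsection{Strong geometric regime}

We say that $F$ is \emph{rapidly varying} (at zero) if $F(ar)/F(r)\to0$ as $r\downarrow0$, for every $a>1$. An
example is $F_\gamma(r):=\exp\{(\log^+(1/r))^\gamma\}$ with $\gamma>1$, since
\begin{equation}\label{Fgamma}
 F_\gamma(ar)/F_\gamma(r)\le\exp\{-\gamma(\log a)(\log(1/(ar)))^{\gamma-1}\}\qquad(ar\le1).
\end{equation}

\begin{theorem}\label{thm:strong}
Suppose that $F$ is nonincreasing.
\begin{itemize}
\item[(i)] The following are equivalent: {\rm(a)} $F$ is rapidly varying; {\rm(b)}
$\Pr[v_n=\eta(n)]\to1$; {\rm(c)} $n^{-1}R_n\to0$ a.s.; {\rm(d)} $n^{-1}\Exp R_n\to0$.
\item[(ii)] If these hold, then $n^{-1}N_n(k)\to\rho_k$ a.s.\ and in $L^1$ for each $k$. Also, for any
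$\eps>0$, a.s., $\Delta_n\le(\log n)^{1+\eps}$ for all large $n$.
\item[(iii)] If $F=F_\gamma$ with $\gamma>1$, then a.s.\ $\Delta_n\le C\log n$ for all large $n$.
\end{itemize}
\end{theorem}

Theorem 2.3 of \cite{jw} gives (b), (d) and $L^1$ convergence for $F_\gamma$ with $\gamma>3/2$. It bounds
$\Delta_n$ by $\exp\{(\log n)^\nu\}$ for $\nu\in(0,1)$ with $\nu>2-\gamma$. The extension to all $\gamma>1$ is their
Conjecture 2.5, and almost sure convergence is asked for in their Remark 2.4. We prove
Theorem~\ref{thm:strong} in Section~\ref{sec:strong}.

\subsection{Intermediate regime and critical point}

Now take $F(r)=r^{-s}$. The next two theorems are proved in Section~\ref{sec:power}.

\begin{theorem}\label{thm:power}
Suppose that $F(r)=r^{-s}$ with $s>d$. There exist $c,C\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For all $n,k\in\N$,
\[ \tfrac12\big\lfloor n\exp\{-Ck^{1-d/s}\}\big\rfloor\le\Exp N_n(k)\le Cn\exp\{-ck^{1-d/s}\}. \]
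\item[(ii)] For all $k\in\N$, a.s., $\limsup_{n\to\infty}n^{-1}N_n(k)\le C\exp\{-ck^{1-d/s}\}$.
\item[(iii)] For each fixed $i$, a.s., for all large $n$,
\[ c(\log n)^{s/(s-d)}\le\deg_n(i)\le\Delta_n\le C(\log n)^{s/(s-d)}. \]
\end{itemize}
In the upper bounds, the same constants serve for all $s\ge3d/2$.
\end{theorem}

Theorem 2.7 of \cite{jw} gives an upper bound with any exponent below $\frac{s-d}{2s-d}$, and no lower bound.
That exponent is always less than $1/2$. The true exponent $1-d/s$ increases to $1$ as $s\to\infty$, as Manna and Sen
\cite{ms} predicted. The mechanism is that, at time $n$, a vertex of degree $k$ captures a region of volume about $k^{d/s}/n$.
The model thus resembles sublinear preferential attachment with weight $k^{d/s}$, for which these
exponents are well known \cite{krl,dm}.

\begin{remark}
For $s>d$ we do not prove that $n^{-1}N_n(k)$ converges, and our lower bound on $N_n(k)$ is in expectation only.
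\end{remark}

The value $s=d$ is covered neither by \cite{j10}, which needs $s<d$, nor by the degree estimates of \cite{jw}.
It belongs to the power-law phase.

\begin{theorem}\label{thm:crit}
Suppose that $F(r)=r^{-d}$. Then $(G_n)$ can be coupled with the Barab\'asi--Albert tree $(G_n')$ so that, a.s.,
$G_n$ and $G'_n$ differ in $o(n)$ edges. In particular, for each $k\in\N$,
\[ \lim_{n\to\infty}n^{-1}N_n(k)=\frac{2}{k(k+1)},\quad\text{a.s.\ and in }L^1. \]
\end{theorem}

No symmetry of $S$ or $f$ is required. This contrasts with the weakly geometric models of \cite{j13}, where inhomogeneity
changes the power law.

\section{Preliminaries to the proofs}

We use the inequalities of Azuma--Hoeffding, McDiarmid and Vapnik--Chervonenkis in their standard forms; see
\cite{dgl}. By the \emph{martingale strong law} we mean that a martingale with bounded increments is $o(n)$ a.s.

For a finite set $I$ of indices and $x\in S$, let $Z_I(x):=\min_{v\in I}\|x-X_v\|$, with $Z_\emptyset:=\ell$.
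Write $Z_n:=Z_{\{0,\ldots,n\}}$.

\begin{lemma}\label{lem:balls}
There is $c_0>0$ such that $\Pr[X_0\in B(x;r)]\ge c_0r^d$ for $x\in S$ and $0<r\le\max\{1,\ell\}$. If
$m=1+\#I$, then for $x\in S$, $r>0$ and $p\ge d$,
\[ \Pr[Z_I(x)>r]\le C\re^{-cmr^d},\qquad\big(\Exp[Z_I(x)^p]\big)^{d/p}\le Cp/m. \]
Both bounds also hold conditionally on any two sites. Moreover,
\begin{equation}\label{cover}
 \Pr\Big[\sup_{x\in S}Z_I(x)>r\Big]\le Cr^{-d}\re^{-cmr^d}.
\end{equation}
\end{lemma}
\begin{proof}
For $t=r/\max\{1,\ell\}$, the set $x+t(S-x)$ lies in $S$ and within distance $r$ of $x$. This proves the first
claim. The tail bound follows by independence and the fact that $Z_I\le\ell$; conditioned sites are simply discarded. Thus
$mZ_I(x)^d$ has a uniformly exponential tail, which gives the moment bound. For \eqref{cover}, apply the tail
bound on an $(r/2)$-net of $S$.
\end{proof}

All our upper bounds on degrees come from the next lemma, which holds for any $F$. Fix $\sigma>d$ and
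$\beta\ge1$, and put
\begin{equation}\label{q}
 q(z,u):=\min\{1,(\beta z/u)^\sigma\},\qquad\text{so that}\qquad\int_{\R^d}q(z,\|x\|)\ud x=C(\beta z)^d.
\end{equation}
For $t\ge2$ and $i<t$, let $p_t(i):=\Pr[v_t=i\mid\cF_{t-1}]$. Call step $t$ \emph{tame for $i$} if
\[ p_t(i)\le\int_Sf(x)\,q(Z_{t-1}(x),\|x-X_i\|)\ud x. \]
This is an $\cF_{t-1}$-measurable event. Let $J_n(i)$ count the steps $t\le n$ that are tame for $i$ and have
$v_t=i$.

\begin{lemma}\label{lem:tame}
There are $c,C$, depending only on $S$, $f$ and $\sigma$, such that for all $k\in\N$, $i\le n$ and $j\ge0$,
\begin{gather}
 \Pr[J_n(i)\ge k\mid X_i,X_j]\le C\Big(\frac{n+1}{i+1}\Big)^{1/2}\re^{-ck\beta^{-d}},\label{tame1}\\
 \limsup_{n\to\infty}n^{-1}\#\{i\le n:J_n(i)\ge k\}\le C\re^{-ck\beta^{-d}},\quad\text{a.s.}\label{tame2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\Lambda_n(i)$ be the sum of $p_t(i)$ over the steps $t\le n$ that are tame for $i$. Since
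$(1+p)\re^{-p}\le1$, the process $M_n(i):=2^{\min\{J_n(i),k\}}\re^{-\Lambda_n(i)}$, $n\ge i$, is a
supermartingale started from $1$. Conditioning on $X_j$ in advance affects only step $j$, so
$\Exp[M_n(i)\mid X_i,X_j]\le2$. As $\log2-\frac12>\frac16$,
\begin{equation}\label{split}
 \1\{J_n(i)\ge k\}\le\re^{-k/6}M_n(i)+\1\{\Lambda_n(i)>k/2\}.
\end{equation}

We bound $\Lambda_n(i)$ by a sum of independent variables. Suppose that $i$ is even; for odd $i$, exchange the
parities throughout. For $m\in\N$ let $I_m:=\{2^{m-1},\ldots,2^m-1\}$. Let $Z^m$ denote $Z_I$ for the set $I$ of odd
members of $I_m$, and define
\[ Y_m(y):=2^m\beta^{-d}\int_Sf(x)\,q(Z^m(x),\|x-y\|)\ud x. \]
Each of the $2^m$ steps $t\in I_{m+1}$ has $Z_{t-1}\le Z^m$. Hence
\begin{equation}\label{blocks}
 \Lambda_n(i)\le\beta^d\sum_{m:\,I_{m+1}\cap(i,n]\ne\emptyset}Y_m(X_i).
\end{equation}
The sum has at most $2+\log_2\frac{n+1}{i+1}$ terms, and they are independent given $X_i,X_j$.

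Use $L^p$ norms conditional on $X_i,X_j$. We have $\|q(Z^m(x),u)\|_{L^p}\le q(\|Z^m(x)\|_{L^{\sigma p}},u)$, and
Lemma~\ref{lem:balls} gives $\|Z^m(x)\|^d_{L^{\sigma p}}\le Cp2^{-m}$. By Minkowski's inequality and \eqref{q},
$\|Y_m(y)\|_{L^p}\le Cp$ for all $p\in\N$ and $y\in S$. Expanding the exponential, we find $\theta>0$, independent of $\beta$, with
\begin{equation}\label{mgf}
 \Exp[\re^{\theta Y_m(y)}\mid X_i,X_j]\le\sqrt2\qquad(m\in\N,\ y\in S).
\end{equation}
Markov's inequality, \eqref{split} and \eqref{blocks} now give \eqref{tame1}.

For \eqref{tame2}, sum \eqref{split} over $i$. The sum $\Sigma_n:=\sum_{i\le n}M_n(i)$ satisfies
$\Exp[\Sigma_{n+1}\mid\cF_n]\le\Sigma_n+1$. Only one vertex is chosen at each step, so $\Sigma_{n+1}$ is within
$2^k$ of this conditional mean. By the martingale strong law, $\limsup_n n^{-1}\Sigma_n\le1$ a.s.

It remains to count the even $i$ with $\Lambda_n(i)>k/2$. The count in \eqref{tame2} is nondecreasing in $n$, so
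we may take $n=2^{M+1}-1$ at the cost of a factor $2$. Put $r_m:=(m^22^{-m})^{1/d}$, and define
$\tilde Y_m\le Y_m$ by using $\min\{Z^m,r_m\}$ in place of $Z^m$. By \eqref{cover}, a.s., $\tilde Y_m=Y_m$ for
all large $m$. Let $a:=k\beta^{-d}/2$, and let $\chi$ be $1$-Lipschitz with
$\1_{(a,\infty)}\le\chi\le\1_{(a-1,\infty)}$. For a fixed integer $h\ge0$ set
\[ \chi_M(y):=\chi\Big(\sum_{m=M-h}^M\tilde Y_m(y)\Big),\qquad\Gamma_M:=\int_Sf(y)\chi_M(y)\ud y. \]
By \eqref{mgf}, $\Exp\Gamma_M\le2^{(h+1)/2}\re^{-\theta(a-1)}$.

Moving one site with index in $I_m$ alters $\min\{Z^m,r_m\}$ only on two balls of radius $r_m$. Integrating first over
$y$ and using \eqref{q}, we see that $\Gamma_M$ changes by at most $C2^mr_m^{2d}=Cm^42^{-m}$. The squares of
these bounds sum to $O(M^82^{-M})$, so $\Gamma_M-\Exp\Gamma_M\to0$ a.s.\ by McDiarmid's inequality. Next apply
Hoeffding's inequality given the odd sites. It shows that the average of $\chi_M(X_i)$ over even
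$i\in I_{M-h+1}$ is $\Gamma_M+o(1)$ a.s.

By \eqref{blocks}, for large $M$ these $i$ satisfy $\1\{\Lambda_n(i)>k/2\}\le\chi_M(X_i)$. The block
$I_{M-h+1}$ contains a fraction $2^{-h-1}$ of all the vertices. So the upper limit of the proportion of $i\le n$ that are
even and have $\Lambda_n(i)>k/2$ is at most
$\sum_{h\ge0}2^{-(h+1)/2}\re^{-\theta(a-1)}\le C\re^{-\theta a}$. This proves \eqref{tame2}.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that, for some $s>d$ and $C_F\ge1$,
\begin{equation}\label{potter}
 F(u)\le C_F(z/u)^sF(z)\qquad(0<z\le u\le\ell).
\end{equation}
Then, for all $k\in\N$, $i\le n$ and $j\ge0$,
\begin{equation}\label{degtail}
 \Pr[\deg_n(i)\ge k\mid X_i,X_j]\le C\Big(\frac{n+1}{i+1}\Big)^{1/2}\exp\{-ck^{1-d/s}\},
\end{equation}
and the upper bounds in Theorem~\ref{thm:power}(i)--(iii) hold. The constants depend only on $S$, $f$, $C_F$
and $\sigma:=\min\{s,3d/2\}$.
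\end{lemma}
\begin{proof}
Since $D_{t-1}(x)\ge F(Z_{t-1}(x))$, we get from \eqref{rule} and \eqref{potter} that
\begin{equation}\label{onestep}
 \Pr[v_t=i\mid\cF_{t-1},\,X_t=x]\le C_F\deg_{t-1}(i)\big(Z_{t-1}(x)/\|x-X_i\|\big)^s.
\end{equation}
Take $\beta=(C_Fk)^{1/s}$. As $\min\{1,w^s\}\le\min\{1,w^\sigma\}$ for $w\ge0$, every step with $\deg_{t-1}(i)\le k$ is tame
for $i$. So $\deg_n(i)\ge k+1$ implies $J_n(i)\ge k$. Also $k\beta^{-d}\ge(k+1)^{1-d/s}/(2C_F)$. Hence
Lemma~\ref{lem:tame} gives \eqref{degtail} and part (ii). Summing \eqref{degtail} over $i$ gives the upper bound in
(i). The upper bound in (iii) follows from $\Pr[\Delta_n\ge k]\le\Exp N_n(k)$ and the Borel--Cantelli lemma.
\end{proof}

\section{Proofs for the strong geometric regime}
\label{sec:strong}

The restriction $\gamma>3/2$ in \cite{jw} comes from bounding each competitor's degree by $\Delta_n$. We
instead integrate over the new site first. After that, only the identity $\sum_v\deg_n(v)=2n$ is needed.

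\begin{lemma}\label{lem:potter}
A nonincreasing, rapidly varying $F$ satisfies \eqref{potter} for every $s>d$, with $C_F$ depending on $s$.
\end{lemma}
\begin{proof}
Choose $r_0$ with $F(2r)\le2^{-s}F(r)$ for $r\le r_0$, and let $j=\lfloor\log_2(u/z)\rfloor$. Of the $j$ doublings
from $z$ to $2^jz\le\ell$, at most $j_0=j_0(r_0,\ell)$ start above $r_0$. Thus
$F(u)\le2^{-s(j-j_0)}F(z)\le2^{s(j_0+1)}(z/u)^sF(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}(i)]
Assume (a). Fix $a,b>1$ and let $r=bn^{-1/d}$. Let $W_n(x)$ be the distance from $x$ to the second nearest of
$X_0,\ldots,X_n$, and set
\[ A_n:=\{x\in S:Z_n(x)>r\text{ or }W_n(x)\le aZ_n(x)\},\qquad\phi_n:=\int_{A_n}f(x)\ud x. \]
Lemma~\ref{lem:balls} and a union bound over pairs of sites give
$\Exp\phi_n\le C\re^{-cb^d}+Cb^{2d}(a^d-1)$. Whether $x\in A_n$ depends only on the sites within distance $ar$ of
$x$, so moving one site changes $\phi_n$ by $O(1/n)$. By McDiarmid's inequality, $\phi_n-\Exp\phi_n\to0$ a.s.

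Suppose that $x\in S\setminus A_n$ and that $X_v$ is not the site nearest to $x$. Then
$Z_n(x)\le\min\{r,\|x-X_v\|/a\}$, and so $D_n(x)\ge F(\min\{r,\|x-X_v\|/a\})$. Integrate \eqref{rule} over such
$x$, substitute $x=X_v+rw$, and sum over $v$. This gives
\[ \Pr[v_{n+1}\ne\eta(n+1)\mid\cF_n]\le\phi_n+
 2\lambda_1b^d\int_{\|w\|\le\ell/r}\frac{F(r\|w\|)}{F(r\min\{1,\|w\|/a\})}\ud w. \]
By (a) the integrand tends to zero for each $w\neq0$. By Lemma~\ref{lem:potter} it is at most
$C\min\{1,\|w\|^{-2d}\}$. So the integral tends to zero. Letting $a\downarrow1$ and then $b\to\infty$, we conclude that
$\Pr[v_{n+1}\ne\eta(n+1)\mid\cF_n]\to0$ a.s. Bounded convergence gives (b), and the martingale strong law gives
(c). Each of these implies (d).

Now suppose that (a) fails. Then there are $a>1$ and $\eps>0$ such that $F(ar)\ge\eps F(r)$ for arbitrarily small $r$.
Take such an $r$, and any integer $n\in[r^{-d},2r^{-d}]$. Let $E$ be the event that, among $X_0,\ldots,X_n$, none lies in
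$B(X_{n+1};r)$ and exactly two lie in $B(X_{n+1};ar)$. Restricting $X_{n+1}$ to a fixed closed ball in the
interior of $S$, we get for small $r$
\[ \Pr[E]\ge c\binom{n+1}{2}\big(\lambda_0\omega_d(a^d-1)r^d\big)^2(1-\lambda_1\omega_da^dr^d)^{n-1}\ge p, \]
where $p>0$ does not depend on $r$ or $n$.

At most $2n/K$ vertices have degree above $K$. The probability that $X_{n+1}$ falls within $ar$ of one of them is
at most $4\lambda_1\omega_da^d/K$, which is below $p/2$ for a suitable constant $K$. On the rest of $E$, the
nearest site has weight at most $KF(r)$ in \eqref{rule}, and the second nearest has weight at least $\eps F(r)$. So
$\Pr[v_{n+1}\ne\eta(n+1)]\ge\frac p2\cdot\frac{\eps}{K+\eps}$ for all these $n$, and (d) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}(ii) and (iii)]
Building both graphs on the same sites gives $|N_n(k)-N_n^{\rm ONG}(k)|\le2R_n$. So the convergence in (ii)
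follows from (c), \eqref{known} and bounded convergence. The bound on $\Delta_n$ follows from Lemmas~\ref{lem:upper} and
\ref{lem:potter} with $s$ large.

For (iii), apply Lemma~\ref{lem:tame} with $\sigma=2d$ and $\beta=2$. By \eqref{tame1} and the Borel--Cantelli lemma,
there is a constant $K$ such that, a.s., $\max_{i\le n}J_n(i)<K\log n$ for all large $n$. Put
$n_0:=\lceil\exp\{(\log n)^{1/3}\}\rceil$. By (ii) and \eqref{cover}, a.s.\ for all large $n$ we have
$\Delta_{n_0}\le K\log n$ and $\sup_xZ_{n_0}(x)\le n_0^{-1/(2d)}$.

For $z\le n_0^{-1/(2d)}$ and $2z\le u\le\ell$, Lemma~\ref{lem:potter} and \eqref{Fgamma} show that, for large $n$,
\[ \frac{F(u)}{F(z)}=\frac{F(u)}{F(2z)}\,\frac{F(2z)}{F(z)}
 \le C\Big(\frac{2z}{u}\Big)^{2d}\exp\{-c(\log n)^{(\gamma-1)/3}\}\le\frac{q(z,u)}{2K\log n}. \]
For $u<2z$ we have $q(z,u)=1$. So every step $t\in(n_0,n]$ with $\deg_{t-1}(i)\le2K\log n$ is tame for $i$. Hence
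$\deg_n(i)>2K\log n$ would force $J_n(i)>K\log n$. We conclude that $\Delta_n\le2K\log n$.
\end{proof}

\section{Proofs for power-law attractiveness}
\label{sec:power}

\subsection{Stretched exponential lower bounds}

Let $F(r)=r^{-s}$ with $s>d$. Lemma~\ref{lem:upper} applies with $C_F=1$, so only the lower bounds in
Theorem~\ref{thm:power} remain. Write $\alpha:=d/s$, and define $\delta\in(0,\frac12]$ by $\sigma=\min\{s,3d/2\}=d(1+\delta)$.

Fix a vertex $i$. We first control the total degree of its competitors,
\[ T_n(r):=\sum_{v\le n,\ v\ne i}\deg_n(v)\1\{X_v\in B(X_i;r)\},\qquad n\ge\max\{i,1\}. \]

\begin{lemma}\label{lem:mass}
There are constants $b_0$ and $C$ such that, whenever $b\ge b_0$ and $nr^d\ge1$,
\[ \Pr[T_n(r)>bnr^d]\le Cb^{-1}(nr^d)^{-\delta}. \]
\end{lemma}
\begin{proof}
Let $Q$ count the sites $X_0,\ldots,X_n$ in $B(X_i;2r)$. Let $L$ count the steps $2\le t\le n$ with
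$X_t\notin B(X_i;2r)$, $v_t\ne i$ and $X_{v_t}\in B(X_i;r)$. Since $\deg_n(v)=1+\#\{2\le t\le n:v_t=v\}$, we have
$T_n(r)\le2Q+L$. Given $X_i$, the variable $Q-1$ is binomial with mean at most $Cnr^d$. By Chebyshev's inequality,
$\Pr[Q>bnr^d/4]\le Cb^{-2}(nr^d)^{-1}$ for $b\ge b_0$.

For $v<t$, \eqref{degtail} gives $\Exp[\deg_{t-1}(v)^2\mid X_v,X_i]\le C(t/(v+1))^{1/2}$. By
Lemma~\ref{lem:balls} and the Cauchy--Schwarz inequality,
\[ \Exp[\deg_{t-1}(v)Z_{t-1}(x)^\sigma\mid X_v,X_i]\le C(t/(v+1))^{1/4}\,t^{-1-\delta}\qquad(x\in S). \]
A step counted by $L$ has $t\ne i$ and creates an edge of length at least $r$. For $t\ne i$, the bound \eqref{onestep} for the
vertex $v$ remains valid given $X_i$. We may replace $s$ by $\sigma$ in it, because $Z_{t-1}(x)\le\|x-X_v\|$.
Since $\Pr[X_v\in B(X_i;r)]\le Cr^d$ for $v\ne i$, we obtain
\[ \Exp L\le C\sum_{t=2}^n\sum_{v=0}^{t-1}r^d\Big(\frac{t}{v+1}\Big)^{1/4}t^{-1-\delta}
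 \int_{\|y\|\ge r}\|y\|^{-\sigma}\ud y\le C(nr^d)^{1-\delta}. \]
Markov's inequality for $L$ completes the proof.
\end{proof}

For $k\in\N$ and $b\ge b_0$, put $r=(k^\alpha/n)^{1/d}$ and
\[ E_{n,k}:=\{T_n(2^jr)\le b2^{jd}k^\alpha\text{ for all integers }j\ge0\}. \]
By Lemma~\ref{lem:mass}, there is $C_1$, independent of $b$, such that
\begin{equation}\label{Enk}
 \Pr[E_{n,k}^{\rm c}]\le C_1b^{-1}k^{-\alpha\delta}.
\end{equation}

\begin{lemma}\label{lem:rate}
There is $c_b>0$ such that $p_{n+1}(i)\ge c_bk^\alpha/n$ on $E_{n,k}\cap\{\deg_n(i)\ge k\}$.
\end{lemma}
\begin{proof}
On this event $k\le n$, so $r\le1$ and $B(X_i;r)$ has $f$-measure at least $c_0r^d$. At most $b2^dnr^d$ sites
other than $X_i$ lie in $B(X_i;2r)$. Remove from $S\cap B(X_i;r)$ the balls of radius $\eps n^{-1/d}$ about these
sites, and call what is left $B'$. For small enough $\eps=\eps(b)$ we have $\int_{B'}f\ge c_0r^d/2$.

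Let $D^*(x):=\sum_{v\ne i}\deg_n(v)\|x-X_v\|^{-s}$. Treat separately the sites in $B(X_i;2r)$ and those in each larger
dyadic shell. Since $r^{-s}=n^{s/d}/k$, we get
\[ \int_{B'}fD^*\le CT_n(2r)(\eps n^{-1/d})^{d-s}+Cr^d\sum_{j\ge1}T_n(2^{j+1}r)(2^{j-1}r)^{-s}
 \le C_b\,r^dn^{s/d}. \]
For $x\in B'$, the weight of $i$ in \eqref{rule} is at least $kr^{-s}=n^{s/d}$. By the Cauchy--Schwarz inequality,
\[ p_{n+1}(i)\ge\int_{B'}\frac{f}{1+n^{-s/d}D^*}\ge
 \frac{(\int_{B'}f)^2}{\int_{B'}f\,(1+n^{-s/d}D^*)}\ge c_br^d.\qedhere \]
\end{proof}

Next we bound the time needed for a degree to double.

\begin{lemma}\label{lem:double}
For each $\eps>0$ there is $A<\infty$ such that, for all $i\ge0$, $k\in\N$, $n\ge\max\{i,1\}$ and
$n'\ge n\exp\{Ak^{1-\alpha}\}$,
\[ \Pr[\deg_n(i)\ge k,\ \deg_{n'}(i)<2k]\le\eps k^{-\alpha\delta}. \]
\end{lemma}
\begin{proof}
Let $H:=\sum_{t=n}^{n'-1}t^{-1}\ge Ak^{1-\alpha}$ and $\Lambda:=\sum_{t=n}^{n'-1}p_{t+1}(i)$. By \eqref{Enk} and
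Markov's inequality, $\sum_{t=n}^{n'-1}t^{-1}\1(E_{t,k})\ge H/2$ outside an event of probability at most
$2C_1b^{-1}k^{-\alpha\delta}$. If this holds and $\deg_n(i)\ge k$, then $\Lambda\ge c_bAk/2$ by
Lemma~\ref{lem:rate}.

Since $1-p/2\le\re^{-p/2}$, successive conditioning gives
$\Exp[2^{\deg_n(i)-\deg_{n'}(i)}\re^{\Lambda/2}]\le1$. So the probability in the lemma is at most
$2C_1b^{-1}k^{-\alpha\delta}+2^k\re^{-c_bAk/4}$. Choose $b$ large, and then $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Take $\eps$ and $A$ as in Lemma~\ref{lem:double}. Given $h\ge0$ and a starting time $n_h>i$, define
$n_{j+1}:=n_j\lceil\exp\{A2^{j(1-\alpha)}\}\rceil$ for $j\ge h$. Then $\log(n_j/n_h)\le A'2^{j(1-\alpha)}$, where
$A'$ depends only on $A$ and $\alpha$. Lemma~\ref{lem:double} gives
\begin{equation}\label{chain}
 \Pr[\deg_{n_j}(i)\ge2^j\text{ for all }j\ge h]\ge\Pr[\deg_{n_h}(i)\ge2^h]-\eps\sum_{j\ge h}2^{-j\alpha\delta}.
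\end{equation}
With $h=0$ and $\eps$ arbitrarily small, this shows that $\deg_n(i)\to\infty$ a.s.

Now fix $\eps$ with $\eps\sum_{j\ge0}2^{-j\alpha\delta}\le1/2$. Take $h=0$, $n_0=i+1$, and $j$ with $k\le2^j<2k$.
We find that $\Pr[\deg_n(i)\ge k]\ge1/2$ whenever $i+1\le n\exp\{-2A'k^{1-\alpha}\}$. Summing over these $i$
proves the lower bound in (i).

With the same $\eps$, the right-hand side of \eqref{chain} can be made arbitrarily close to $1$ by taking $h$ large and then
$n_h$ large. On the event in \eqref{chain}, for $n_j\le n<n_{j+1}$,
\[ \deg_n(i)\ge2^j\ge\tfrac12\big(\log(n/n_h)/A'\big)^{1/(1-\alpha)}. \]
Since $A'$ does not depend on $h$ or $n_h$, the lower bound in (iii) follows.
\end{proof}

\subsection{The critical point}

Let $F(r)=r^{-d}$. We show that a truncated and normalized version of $D_n$ approaches $f$, using relative entropy as a
Lyapunov function. A related logarithmic Lyapunov function was used for finite spaces in \cite{j13}.

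\begin{lemma}\label{lem:crit}
Almost surely, $\eps_n:=\sum_{v=0}^n\big|p_{n+1}(v)-\frac{\deg_n(v)}{2n}\big|\to0$.
\end{lemma}
\begin{proof}
Fix an integer $A\ge2$ and consider $N\le n\le AN$. Below, $o(1)$ denotes a quantity with a deterministic bound that
tends to zero as $N\to\infty$, uniformly in such $n$. Define probability densities on $\R^d$ by
\[ K(x):=L^{-1}\min\{\|x\|^{-d},N\}\1\{\|x\|\le\ell\},\qquad
 g_n(x):=\frac1{2n}\sum_{v=0}^n\deg_n(v)K(x-X_v), \]
where $L\sim\omega_d\log N$ is the normalizing constant. The mass of $K$ outside any fixed neighbourhood of $0$ tends to
zero, so $\int|K*f-f|=o(1)$.

\emph{A lower bound on $g_n$.} Let $E_n$ be the event that every ball $B(x;r)$ with $x\in S$ and
$n^{-1/(4d)}\le r\le\ell$ contains at least $c_0nr^d/2$ of $X_0,\ldots,X_n$. By Lemma~\ref{lem:balls} and the
Vapnik--Chervonenkis inequality for balls, $\Pr[E_n^{\rm c}]\le Cn^C\re^{-c\sqrt n}$. So a.s.\ $E_n$ holds for all
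large $n$. Now
\[ \min\{u^{-d},N\}\ge d\int_{N^{-1/(4d)}}^\ell r^{-d-1}\1\{u<r\}\ud r. \]
Hence on $E_n$, for large $N$, we have $g_n\ge c_1$ throughout $S$, with $c_1>0$ independent of $A$. The
next two steps take place on $E_n$.

\emph{Truncation.} If $F$ is replaced by $\min\{F,N\}$ at step $n+1$, the denominator in \eqref{rule} becomes
$\tilde D_n=2nLg_n$. Vertex $v$ is then chosen with probability
\[ \tilde p(v)=\frac{\deg_n(v)}{2n}h_n(X_v),\qquad\text{where}\quad
 h_n(y):=\int_S\frac{f(x)}{g_n(x)}K(x-y)\ud x\le\frac{\lambda_1}{c_1}. \]
Given $X_{n+1}=x$, the two laws differ in total variation by at most $(D_n(x)-\tilde D_n(x))/(2nLc_1)$. The
points within distance $(NL)^{-1/d}$ of a site have $f$-measure $o(1)$. The integral of $f(D_n-\tilde D_n)$ over the
remaining points is at most $2n\lambda_1\omega_d\log L$. Thus
\begin{equation}\label{trunc}
 \sum_v|p_{n+1}(v)-\tilde p(v)|=o(1).
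\end{equation}
Let $\Phi_n:=\int_Sf\log(f/g_n)$, so that $0\le\Phi_n\le C_2:=\log(\lambda_1/c_1)$. By Pinsker's inequality,
\begin{equation}\label{pinsker}
 \sum_v\frac{\deg_n(v)}{2n}|h_n(X_v)-1|\le\int_{\{g_n>0\}}g_n\Big|\frac f{g_n}-1\Big|\le\sqrt{2\Phi_n}.
\end{equation}

\emph{Drift of $\Phi_n$.} On $S$ we have $g_{n+1}=\frac n{n+1}g_n(1+w)$, where
\[ 0\le w(x):=\frac{K(x-X_{n+1})+K(x-X_{v_{n+1}})}{2ng_n(x)}\le\frac1{c_1L}. \]
Therefore
\begin{equation}\label{incr}
 \Phi_{n+1}-\Phi_n=n^{-1}\big(1-\tfrac12h_n(X_{n+1})-\tfrac12h_n(X_{v_{n+1}})+o(1)\big).
\end{equation}
Since $u\ge1+\log u$,
\[ \Exp[h_n(X_{n+1})\mid\cF_n]=\int_S\frac{f\cdot(K*f)}{g_n}=\int_S\frac{f^2}{g_n}+o(1)\ge1+\Phi_n+o(1). \]
By \eqref{trunc} and Jensen's inequality,
\[ \Exp[h_n(X_{v_{n+1}})\mid\cF_n]=\sum_v\frac{\deg_n(v)}{2n}h_n(X_v)^2+o(1)
 \ge\Big(\sum_v\tilde p(v)\Big)^2+o(1)=1+o(1). \]
Hence $\Exp[\Phi_{n+1}\mid\cF_n]\le(1-\frac1{2n})\Phi_n+n^{-1}o(1)$.

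\emph{Conclusion.} By \eqref{incr}, the martingale differences
$\zeta_{j+1}:=\1(E_j)(\Phi_{j+1}-\Exp[\Phi_{j+1}\mid\cF_j])$ satisfy $|\zeta_{j+1}|\le C/j$. On
$\bigcap_{j\ge N}E_j$, iterating the drift bound gives
\[ \Phi_n\le C_2(N/n)^{1/2}+o(1)+\sum_{j=N}^{n-1}a_{j,n}\zeta_{j+1}, \]
with deterministic $a_{j,n}\in[0,1]$. By the Azuma--Hoeffding inequality, the last sum exceeds $N^{-1/4}$ with
probability at most $\re^{-c\sqrt N}$. For each $n$ take $N=\lceil n/A\rceil$. The Borel--Cantelli lemma, \eqref{trunc}
and \eqref{pinsker} give $\limsup_n\eps_n\le(2C_2)^{1/2}A^{-1/4}$ a.s. Finally let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Given the past of both graphs, couple $v_{n+1}$ maximally with the choice $v'_{n+1}$ made in the Barab\'asi--Albert
tree. Let $R_n':=\#\{t\le n:v_t\ne v_t'\}$. The two degree vectors differ by at most $2R_n'$ in $\ell^1$ norm. So
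the conditional probability that $v_{n+1}\ne v'_{n+1}$ is at most $\eps_n/2+R'_n/(2n)$. By Lemma~\ref{lem:crit}
and the martingale strong law, $\limsup_nR_n'/n\le\frac12\limsup_nR'_n/n$ a.s., and so $R'_n=o(n)$.

In $G'_n$ the proportion of vertices of degree $j$ tends a.s.\ to $4/(j(j+1)(j+2))$; see \cite{mori} and also
\cite{brst}. This gives the stated limit a.s., and hence in $L^1$.
\end{proof}

\section{Proofs for the on-line nearest-neighbour graph}
\label{sec:ong}

As in \cite{bbbcr,jw}, we follow the Voronoi cell of a vertex as it shrinks. Let $\nu(t)$ count the children with
times in $(1,t]$, and let $\tau_k$ be the time of the $k$th child after time $1$. We use the conventions $1/\infty=0$ and
$V_\infty=\{0\}$. The maps $(x,t)\mapsto(ax,a^{-d}t)$ preserve the law of $\cH$ and take children to children. So
$\xi-1$ has the law of $\nu(1/U)$, and
\begin{equation}\label{rep}
 \rho_{k+1}=\Exp[1/\tau_k],\qquad\Exp[z^{\xi-1}]=\int_1^\infty t^{-2}\,\Exp[z^{\nu(t)}]\ud t.
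\end{equation}

Write $B_x:=B(x;\|x\|)$. Then $x\in V_t$ exactly when $B_x\times(0,t]$ contains no point of $\cH$. Let
$\rad(K):=\sup_{x\in K}\|x\|$. If $\rad(V_t)>r$, then by convexity $V_t$ contains some $x$ with $\|x\|=r$. The ball $B_x$
contains one of a fixed family of $C$ balls of radius $r/2$. Hence
\begin{equation}\label{radtail}
 \Pr[\rad(V_t)^d>u/t]\le C\re^{-cu}\qquad(u,t>0).
\end{equation}

Theorem~\ref{thm:ong} is the combination of Lemmas~\ref{lem:exist}, \ref{lem:one} and \ref{lem:high}.

\subsection{Existence of the rate, and dimension one}

For a compact convex neighbourhood $K$ of $0$, let $\tau_k^K$ be the time of the $k$th child located in $K$,
counting from time $0$. Define
\[ m_k(K):=\Exp\big[\rad(K\cap V_{\tau_k^K})^d\big],\qquad m_k:=m_k(K_1), \]
where $K_1$ is the closed unit ball.

\begin{lemma}\label{lem:exist}
The sequences $-k^{-1}\log m_k$ and $-k^{-1}\log\rho_k$ converge to the same limit.
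\end{lemma}
\begin{proof}
Enlarging $K$ can only decrease $\tau_k^K$, so $m_k(K)$ is increasing in $K$. By scaling, $m_k(aK)=a^dm_k(K)$.
Thus $m_k(K)\le\rad(K)^dm_k$. The strong Markov property at $\tau:=\tau_k^{K_1}$ now gives $m_{k+j}\le m_km_j$.
By Fekete's lemma, $-k^{-1}\log m_k$ converges in $[0,\infty]$.

Between times $\tau_k$ and $\tau_{k+2}$, two points must fall in $V_{\tau_k}$. The reciprocal of the second
arrival time of a rate-$\lambda$ Poisson process has mean $\lambda$. So, by the Markov property at time $1$ and
\eqref{radtail},
\[ \rho_{k+3}=\Exp[1/\tau_{k+2}]\le\Exp|V_{\tau_k}|\le\omega_d\,\Exp[m_k(V_1)]\le Cm_k. \]

Conversely, $V_1\supseteq K_1$ with positive probability, so $\rho_{k+1}\ge c\,\Exp[1/(1+\tau)]$. By
\eqref{radtail}, outside an event of probability $C\re^{-ck^2}$ we have $\rad(V_{2^j})^d\le k^22^{-j}$ for all integers
$0\le j\le k^2$. In that case, by locating $\tau$ among the powers of $2$,
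\[ \rad(K_1\cap V_\tau)^d\le\frac{3k^2}{1+\tau}+k^22^{-k^2}. \]
Hence $m_k\le Ck^2\rho_{k+1}+C\re^{-ck^2}\le Ck^2\rho_{k+1}$, using the lower bound in \eqref{known}. The two
comparisons prove the lemma.
\end{proof}

\begin{lemma}\label{lem:one}
We have $\mu(1)=\log(1+\sqrt2)$.
\end{lemma}
\begin{proof}
Write $K_1\cap V_t=[-a,b]$, with $a=b=1$ initially. A point arriving at $y\in(0,2b)$ changes $b$ to $y/2$, and is a
child in $K_1$ exactly when $y\le b$. So, at rate $2b$, the endpoint $b$ is multiplied by an independent uniform variable $U'$, and a child
is recorded if $U'\le1/2$. The same holds for $a$. In particular $\tau=\tau_k^{K_1}$ is a.s.\ finite.

Let $j$ be the number of children recorded so far, and let $z>1$. The generator of $(j,a,b)$ multiplies the function
$z^ja^pb^{p'}$ by $2a\psi(p)+2b\psi(p')$, where
\[ \psi(p):=\Exp\big[z^{\1\{U'\le1/2\}}(U')^p\big]-1=\frac{(z-1)2^{-1-p}-p}{1+p}. \]
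The jump rates and the functions used below are bounded up to time $\tau$, so optional stopping applies.

For $z=1+\sqrt2$ we have $\psi(\frac12)=0$, and $z^j\sqrt{ab}$ is a martingale. Since
$\sqrt{ab}\le\max\{a,b\}$, this gives $m_k\ge(1+\sqrt2)^{-k}$.

For $1<z<1+\sqrt2$ we have $\psi(\frac12)<0$ and $\psi(1)<0$. Put $\kappa:=\psi(0)/|\psi(\frac12)|$. The generator
maps $z^j(a+b+\kappa\sqrt{ab})$ to
\[ 2z^j\Big((a^2+b^2)\psi(1)+\psi(0)\big(2ab-(a+b)\sqrt{ab}\big)\Big)\le0. \]
Hence $m_k\le(2+\kappa)z^{-k}$. Now apply Lemma~\ref{lem:exist}.
\end{proof}

\subsection{High dimensions}

The volume $|V_1|$ has mean $1$, and its variance tends to zero as $d\to\infty$; see Alishahi and Sharifitabar
\cite{as} and Devroye \emph{et al.}~\cite{dglw}. We need the corresponding statement for all exponential moments.
As in those papers and in \cite{casse}, the starting point is that high-dimensional balls overlap very little.

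\begin{lemma}\label{lem:volume}
For every $\lambda>0$, $\Exp[\re^{\lambda|V_1|}]\to\re^\lambda$ as $d\to\infty$.
\end{lemma}
\begin{proof}
Let $\theta_1,\theta_2,\ldots$ be independent uniform directions, and let $x_i$ be the point in direction $\theta_i$
with $|B_{x_i}|=w_i$. In polar coordinates,
\begin{equation}\label{moments}
 \frac{\Exp[|V_1|^m]}{m!}=\int_{w_1>\cdots>w_m>0}\Exp\exp\{-|B_{x_1}\cup\cdots\cup B_{x_m}|\}\ud w.
\end{equation}
Call two directions \emph{separated} if their angle is at least $\pi/3$. The probability $p_d$ that
$\theta_1,\theta_2$ are not separated tends to zero. If $\theta_i,\theta_j$ are separated and
$y\in B_{x_i}\cap B_{x_j}$, the parallelogram law gives
\[ \big\|y-\tfrac12(x_i+x_j)\big\|^2\le\tfrac12\|x_i\|^2+\tfrac12\|x_j\|^2-\tfrac14\|x_i-x_j\|^2
 \le\tfrac34\max\{\|x_i\|,\|x_j\|\}^2. \]
So the union of $h$ balls with pairwise separated directions has volume at least $1-h(3/4)^{d/2}$ times the sum of
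their volumes. The integrand in \eqref{moments} is at most $\re^{-w_1}$ and tends to $\re^{-w_1-\cdots-w_m}$. Thus
$\Exp[|V_1|^m]\to1$ for each $m$.

It remains to dominate the exponential series. Fix an integer $h>2\lambda$ with $h\ge2$, and take $d$ so large that
$h(3/4)^{d/2}\le\frac12$ and $h^2p_d\le\frac12$. Go through $\theta_1,\theta_2,\ldots$ in order, selecting each direction that is
separated from all those already selected. Let $J$ be the index of the $h$th selection. Given the past, the wait between
consecutive selections is at least $g$ with probability at most $(hp_d)^{g-1}$. Hence
$\Exp[h^{J-1}]\le(2h)^{h-1}$.

The union in \eqref{moments} has volume at least $\frac12(w_1+(h-1)w_J)$, where $w_i:=0$ for $i>m$. Integrating in the
variables $w_i-w_{i+1}$, we obtain
\[ \frac{\Exp[|V_1|^m]}{m!}\le2^m\,\Exp\big[h^{-\max\{m-J+1,0\}}\big]\le(2/h)^m(2h)^{h-1}. \]
Since $2\lambda/h<1$, dominated convergence applies to the series.
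\end{proof}

\begin{lemma}\label{lem:high}
We have $\mu(d)\to\log2$ as $d\to\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exist}, $\re^{\mu(d)}$ is the radius of convergence of $\Exp[z^\xi]$. The compensator of $\nu$ is
$A(t):=\int_1^t|V_u|\ud u$. Given $V_1$, the intensity of $\nu$ is bounded by $|V_1|$. So for $z>1$,
\[ M_t(z):=z^{\nu(t)}\re^{-(z-1)A(t)},\qquad t\ge1, \]
is a martingale with mean $1$.

\emph{Lower bound on $\mu(d)$.} Fix $\lambda,\eps>0$, and choose $L$ with $(1-\re^{-L})^{-1}<1+\eps$. Let $Y_w$ be
$\re^w$ times the volume of the cell of the origin built only from points with times in $(\re^{w-L},\re^w]$. Then
$Y_w\ge\re^w|V_{\re^w}|$, and $Y_w$ has the law of $|V_1|/(1-\re^{-L})$. Also $Y_w,Y_{w+L},\ldots$ are independent.
By Jensen's inequality and Lemma~\ref{lem:volume}, for large $d$ and all $m\in\N$,
\[ \Exp[\re^{\lambda A(\re^{mL})}]\le\frac1L\int_0^L\Exp\exp\Big\{\lambda L\sum_{j=0}^{m-1}Y_{w+jL}\Big\}\ud w
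 =\big(\Exp[\re^{\lambda LY_0}]\big)^m\le\re^{\lambda(1+\eps)mL}. \]
Thus $\Exp[\re^{\lambda A(t)}]\le Ct^{\lambda(1+\eps)}$ for $t\ge1$.

Given $z\in(1,2)$, choose $p>1$ and $\eps>0$ with $\kappa:=(1+\eps)(z^p-1)/p<1$, and take $\lambda=(z^p-1)/(p-1)$.
By H\"older's inequality,
\[ \Exp[z^{\nu(t)}]=\Exp\big[M_t(z^p)^{1/p}\re^{(z^p-1)A(t)/p}\big]
 \le\big(\Exp[\re^{\lambda A(t)}]\big)^{(p-1)/p}\le Ct^\kappa. \]
By \eqref{rep}, $\Exp[z^\xi]<\infty$. So $\mu(d)\ge\log z$ for all large $d$.

\emph{Upper bound on $\mu(d)$.} Fix $z>2$. By Girsanov's theorem for marked point processes
\cite[Chapter VIII]{bremaud}, weighting by $M_t(z)$ multiplies the intensity inside the current cell by $z$ during
$(1,t]$, and leaves it unchanged elsewhere. We can realize the weighted process as follows. Take an independent Poisson
process $\cH'$ of rate $z-1$, and after time $1$ add to $\cH$ each point of $\cH'$ that falls in the current cell. Let
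$V'_u\subseteq V_u$ be the resulting cell. By Jensen's inequality,
\begin{equation}\label{tilt}
 \Exp[z^{\nu(t)}]=\Exp\exp\Big\{(z-1)\int_1^t|V_u'|\ud u\Big\}\ge\exp\Big\{(z-1)\int_1^t\Exp|V'_u|\ud u\Big\}.
\end{equation}

If $x\in V_u\setminus V_u'$, then some $(y,w)\in\cH'$ with $w\le u$ has $y\in B_x\cap V_{w-}$. Also,
$\Pr[x\in V_u,\,y\in V_{w-}]\le\re^{-(u|B_x|+w|B_y|)/2}$ by the Cauchy--Schwarz inequality. Integrating over $w$ gives
\[ \Exp|V_u\setminus V'_u|\le(z-1)\int_{\R^d}\re^{-u|B_x|/2}\int_{B_x}\min\{u,2/|B_y|\}\ud y\ud x. \]
If $y\in B_x$ and $\|y\|\le1.1\|x\|$, then $\|y-x/2\|^2\le0.855\|x\|^2$ by the parallelogram law. So the inner
integral is at most $0.855^{d/2}u|B_x|+2\cdot1.1^{-d}$. It follows that $\Exp|V_u\setminus V_u'|\le\eps_d/u$, where
\[ \eps_d:=4(z-1)\big(0.855^{d/2}+1.1^{-d}\big)\to0. \]
Since $\Exp|V_u|=1/u$, \eqref{tilt} gives $\Exp[z^{\nu(t)}]\ge t^{(z-1)(1-\eps_d)}\ge t$ for large $d$. By
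\eqref{rep}, $\Exp[z^\xi]=\infty$. So $\mu(d)\le\log z$ for all large $d$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{as} K. Alishahi and M. Sharifitabar, Volume degeneracy of the typical cell and the chord length
distribution for Poisson--Voronoi tessellations in high dimensions, \emph{Adv. Appl. Probab.} \textbf{40} (2008) 919--938.

\bibitem{bbbcr} N. Berger, B. Bollob\'as, C. Borgs, J. Chayes and O. Riordan, Degree distribution of the FKP
network model, \emph{Theoret. Comput. Sci.} \textbf{379} (2007) 306--316.

\bibitem{brst} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady, The degree sequence of a scale-free random
graph process, \emph{Random Structures Algorithms} \textbf{18} (2001) 279--290.

\bibitem{bremaud} P. Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, New York, 1981.

\bibitem{casse} J. Casse, Siblings in $d$-dimensional nearest neighbour trees, arXiv:2302.10795.

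\bibitem{dm} S. Dereich and P. M\"orters, Random networks with sublinear preferential attachment: degree
evolutions, \emph{Electron. J. Probab.} \textbf{14} (2009) 1222--1267.

\bibitem{dgl} L. Devroye, L. Gy\"orfi and G. Lugosi, \emph{A Probabilistic Theory of Pattern Recognition},
Springer, New York, 1996.

\bibitem{dglw} L. Devroye, L. Gy\"orfi, G. Lugosi and H. Walk, On the measure of Voronoi cells,
\emph{J. Appl. Probab.} \textbf{54} (2017) 394--408.

\bibitem{ffv} A.D. Flaxman, A.M. Frieze and J. Vera, A geometric preferential attachment model of networks II,
\emph{Internet Math.} \textbf{4} (2007) 87--111.

\bibitem{huang} X. Huang, Local limits and structures of nearest-predecessor random graphs, arXiv:2611.29929.

\bibitem{j10} J. Jordan, Degree sequences of geometric preferential attachment graphs,
\emph{Adv. Appl. Probab.} \textbf{42} (2010) 319--330.

\bibitem{j13} J. Jordan, Geometric preferential attachment in non-uniform metric spaces,
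\emph{Electron. J. Probab.} \textbf{18} (2013), no.~8, 1--15.

\bibitem{jw} J. Jordan and A.R. Wade, Phase transitions for random geometric preferential attachment graphs,
\emph{Adv. Appl. Probab.} \textbf{47} (2015) 565--588; arXiv:1311.3776.

\bibitem{krl} P.L. Krapivsky, S. Redner and F. Leyvraz, Connectivity of growing random networks,
\emph{Phys. Rev. Lett.} \textbf{85} (2000) 4629--4632.

\bibitem{lm} L. Lichev and D. Mitsche, New results for the random nearest neighbor tree, arXiv:2108.13014.

\bibitem{ms} S.S. Manna and P. Sen, Modulated scale-free network in Euclidean space,
\emph{Phys. Rev. E} \textbf{66} (2002) 066114.

\bibitem{mori} T.F. M\'ori, On random trees, \emph{Studia Sci. Math. Hungar.} \textbf{39} (2002) 143--155.

\bibitem{xs} R. Xulvi-Brunet and I.M. Sokolov, Evolving networks with disadvantaged long-range connections,
\emph{Phys. Rev. E} \textbf{66} (2002) 026118.

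\end{thebibliography}

\end{document}
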